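# A Short Derivation of Deletion Channel Capacity to Within One Hundredth of a Bit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papailiopoulos gave explicit functions that enclose the capacity of the binary deletion channel, with midpoint error below $0.0095$ bits at every deletion probability. That proof consists of a large numerical certificate and a long analytic argument converting the certificate into capacity bounds. We replace the analytic argument by a short one and obtain the same theorem, with the same functions and the same constant. One telescoping sum gives both window converses, a greedy parsing rule gives the run-length converse, and a two-state chain replaces the renewal theory in the lower bounds. The proof remains computer-assisted: we take the published numerical checks as a premise and have not rerun them. For deletion probabilities up to $1/40$ we also prove a closed-form enclosure that meets the same tolerance without any certificate.

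## 1. Introduction

In the binary deletion channel, each input bit is lost independently with probability $d$, and the remaining bits are delivered as one unmarked string. Dobrushin [D] expressed its capacity $C(d)$ as a limit of finite-block optimizations. No formula for this limit is known when $0<d<1$.

### 1.1 The approximation

Papailiopoulos [P] tabulated functions $L\le C\le U$ whose midpoint is everywhere within $0.0095$ of $C$. The proof has two layers. A computation shows that several thousand explicit numerical inequalities hold. An analytic argument shows that these inequalities bound capacity.

We give a new second layer, which uses no lemma of [P]. Because the theorem concerns a particular computed table, we keep the first layer, and Section 2.2 states exactly what we take from it.

### 1.2 Earlier work and what this paper adds

The only earlier proof we know is that of [P], and all the numerical tests below come from it. The table shows what changes.

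| Step | Used in [P] | Used here |
|---|---|---|
| Two window converses | Reduction to stationary inputs, infinite survivor sequences, monotone entropy increments, an entropy-valued potential | One telescoping sum for a fixed word |
| Run-length converse | Stationary run frequencies, a modified trace, conversion between the two traces | Greedy parsing of the actual trace |
| Renewal lower bounds | A length-biased source, stopped sums, overshoot estimates, entropy-rate limits | A two-state chain on $n$ runs |
| Erasure bound, monotonicity, Poisson transfer | Three separate arguments | One lemma on inputs of random length |

The closest earlier work on the converse is by Soysal [S], who proved $C(d)\le(1-d)/4$ for $d\ge0.65$ by prepending one bit at a time to a fixed word. Section 4 follows that idea and shows that it covers both window tests of [P]. The run test derives from Kanoria and Montanari [KM]; Section 5 avoids their modified trace.

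For lower bounds, the mask identity appears in [HOS], and conditioning on a hidden state is due to Birch [B]. Section 6 is a condensed form of the argument in [P]. Grouping input runs is due to Drinea and Mitzenmacher [DM], and the correction for run starts to Kirsch and Drinea [KD]; [P] credits its finite-window refinement to Chen. The Poisson transfer is from [MD], and the monotonicity of $C(d)/(1-d)$ is from [RD]. Aghajan and Duman [AD] derive both from one composition lemma, which is close to our Lemma 3.1.

# Part I. Foundations

## 2. The channel and the approximation theorem

### 2.1 Capacity and notation

Put $p=1-d$. Logarithms have base two, and $h$ is binary entropy. For a word $x$, let $D_i=1$ if bit $i$ is deleted, and let $Y(x)$ be the received word, or *trace*. For a random input $X$ we write $Y=Y(X)$. Dobrushin's theorem [D] states that

$$C(d)=\lim_{n\to\infty}\frac1n\max_{X\in\{0,1\}^n}I(X;Y),\tag{1}$$

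where the maximum is over input distributions. Clearly $C(0)=1$ and $C(1)=0$. Otherwise we assume $0<d<1$.

Besides (1), we use only textbook facts [CT]: the chain rule, data processing, the log-sum inequality, and Gibbs' inequality

$$H(A\mid B)\le\mathbb E[-\log q(A\mid B)]\qquad\text{whenever }\textstyle\sum_aq(a\mid b)\le1\text{ for all }b.$$

A geometric choice of $q$ shows that a nonnegative integer variable of mean $\mu$ has entropy at most

$$(\mu+1)\log(\mu+1)-\mu\log\mu\le\log\bigl(e(\mu+1)\bigr).\tag{2}$$

Constants in $O(\cdot)$ may depend on $d$ and on the parameters of a test, but never on $n$ or on the input word.

### 2.2 The table and its numerical premise

The file `data/cells.csv` of [P] lists 4,931 closed cells $[x_i,y_i]$ with rational coefficients $A_i\ge B_i$. Inside cell $i$,

$$L(d)=(1-d)B_i,\qquad U(d)=(1-d)A_i.$$

At a common endpoint, the two enclosures are intersected. At $d=0$ and $d=1$, both functions equal capacity. The coefficients come from a list of pairs called *anchors*. Set

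$$\varepsilon_\star=\frac{2908466681147}{306240000000000}<0.0095,\qquad c_\star=0.125150570101.$$

The completed checks reported in [P] give the following statements about explicit numbers. Neither statement mentions capacity. The tests are defined in Sections 4–7.

> **Numerical premise.**
>
> (a) Each upper anchor $(a,u)$ equals $(0,1)$ or passes test (W) or (R) at $d=a$. Each positive lower anchor $(b,l)$ passes test (M), (F) or (G) at $d=b$, with $c=l/(1-b)$ in (G). The number $c_\star$ passes (G) with Poisson counts.
>
> (b) The cells cover $[0,1]$. Each $A_i$ equals $u/(1-a)$ for an upper anchor with $a\le x_i$. Each $B_i$ equals $c_\star$, or $l/(1-b)$ for a lower anchor with $y_i\le b<1$. The maximum of $(1-x_i)(A_i-B_i)$ is $2\varepsilon_\star$, attained on $[521/1000,\,1043/2000]$.

**Theorem 2.1** (the main theorem of [P]). *Given these checks, every $d\in[0,1]$ satisfies*

$$L(d)\le C(d)\le U(d),\qquad U(d)-L(d)\le2\varepsilon_\star.$$

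*Hence $\widehat C=(L+U)/2$ satisfies*

$$\boxed{\;|\widehat C(d)-C(d)|\le\varepsilon_\star<0.0095.\;}$$

*The largest cell width occurs on $[521/1000,\,1043/2000]$.*

*Proof structure.* Sections 4–7 show that each test implies its capacity bound. Section 8 extends these bounds across the cells.

## 3. Proof roadmap

Two lemmas are used throughout. The first performs every comparison between channels.

**Lemma 3.1 (inputs of random length).** *If $V_n$ are random binary words with $\mathbb E|V_n|\le cn$, then*

$$I(V_n;Y(V_n))\le cn\,C(d)+o(n).$$

*Proof.* Fix $\epsilon>0$. By (1), there is a constant $B$ such that every input of fixed length $k$ carries at most $k(C(d)+\epsilon)+B$ bits. Conditioning on the length gives

$$I(V_n;Y(V_n))\le H(|V_n|)+cn(C(d)+\epsilon)+B.$$

By (2), $H(|V_n|)=O(\log n)$. ∎

**Corollary 3.2.** *The ratio $C(d)/(1-d)$ is nonincreasing on $[0,1)$.*

*Proof.* Let $a\le d$. Form $V_n$ by keeping each bit of an optimal length-$n$ input independently with probability $(1-d)/(1-a)$. Deleting from $V_n$ with probability $a$ reproduces the $d$-channel. Apply data processing and Lemma 3.1 at $a$. ∎

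The second lemma expresses mutual information through the uncertainty about one deletion,

$$\gamma(x)=H(D_1\mid Y(x)).$$

**Lemma 3.3 (first-bit identity).** *For a random input $X$ and a fixed word $x$, both of length $n$,*

$$I(X;Y)=H(Y)-nh(d)+H(D\mid X,Y),\qquad H(D\mid Y(x))=\sum_{i=1}^n\gamma(x_i^n).\tag{3}$$

*Proof.* Since $Y(x)$ is a function of $D$, we have $H(Y(x))+H(D\mid Y(x))=nh(d)$. Averaging over $x$ gives the first identity.

Given $D_1^{i-1}$, which is independent of the later indicators, the words $Y(x)$ and $Y(x_i^n)$ determine each other. Thus $H(D_i\mid D_1^{i-1},Y(x))=\gamma(x_i^n)$, and the chain rule gives the second identity. ∎

Truncating the *output* increases $\gamma$, which gives the window converses. Truncating the *input* decreases $\gamma$, which gives the finite-state lower bounds. The two run-based arguments apply Gibbs' inequality to lists of run lengths.

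# Part II. Upper bounds

## 4. A converse from a telescoping sum

### 4.1 Proof plan and test

We fix the input word and follow the first $m$ output symbols of each suffix. The contribution of each input bit is at most $u$ plus a telescoping difference.

Fix $m,R\ge1$ and a positive conditional distribution $Q(z_m\mid z_1^{m-1})$. For $z\in\{0,1\}^m$ and a bit $a$, put

$$\ell(z)=-\log Q(z_m\mid z_1^{m-1}),\qquad B_az=az_1\cdots z_{m-1}.$$

For $w\in\{0,1\}^R$, let $\langle w,z\rangle$ be the random word formed by the first $m$ symbols of $Y(w)z$. We allow two choices of a cost $\rho$.

*Posterior cost.* Choose distributions $K(\cdot\mid w,a,y)$ on $\{0,1\}$, positive wherever they are evaluated below. With $Z=\langle w,z\rangle$, put

$$\rho(w,a,z)=\mathbb E\bigl[p\,\ell(Z)-d\log K(1\mid w,a,Z)-p\log K(0\mid w,a,B_aZ)\bigr]-h(d).$$

*Shared-tail cost.* For a nonnegative array $M$ on $\{0,1\}^m$, define

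$$\Psi(M)=\sum_yM(y)\left[\ell(y)+\log\frac{M(y)}{M(y_1^{m-1}0)+M(y_1^{m-1}1)}\right].$$

Choose $0\le b\le m$. Let $M_{w,z}(y)=\Pr\{\langle w,z\rangle=y,\ |Y(w)|\ge b\}$ and $\theta=\Pr\{|Y(w)|<b\}$. Put

$$\rho(w,a,z)=p\,\Psi(M_{w,z})+p\,\theta\max\ell.$$

> **Test (W).** For one of these costs and some real table $v$, all $w,a,z$ satisfy
> $$\rho(w,a,z)+d\,v(w',z)+p\,v(w',B_{w_R}z)-v(w,z)\le u,$$
> where $w'=aw_1\cdots w_{R-1}$.

These are the posterior and shared-tail rows of [P]. The shared-tail rows there also allow an input-entropy term, but its weight is zero in every published instance.

### 4.2 The test bounds capacity

**Theorem 4.1.** *Test (W) implies $C(d)\le u$.*

*Proof.* **Step 1: reduce to one word.** Let $\Lambda(y)$ be the sum of $\ell$ over the $|y|$ windows of length $m$ in $y0^{m-1}$. Dropping the windows that meet the padding, and then summing over symbols from the right, gives $\sum_{|y|=k}2^{-\Lambda(y)}\le2^{m-1}$. Hence $H(Y)\le\mathbb E\Lambda(Y)+O(\log n)$. By (1) and (3), it suffices to prove for every $x\in\{0,1\}^n$ that

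$$\mathbb E\Lambda(Y(x))-nh(d)+\sum_{i=1}^n\gamma(x_i^n)\le nu+O(1).\tag{4}$$

**Step 2: truncate the output.** For $i\le n+1$, let $Z_i$ be the first $m$ symbols of $Y(x_i^n)0^m$. Then $Z_i=Z_{i+1}$ if $D_i=1$, and $Z_i=B_{x_i}Z_{i+1}$ otherwise. Also $D_i$ is independent of $Z_{i+1}$. Therefore

$$\mathbb E\Lambda(Y(x))=\sum_i\mathbb E[(1-D_i)\ell(Z_i)]=\sum_i\bigl[\mathbb E\ell(Z_i)-d\,\mathbb E\ell(Z_{i+1})\bigr]=p\sum_i\mathbb E\ell(Z_{i+1})+O(1).$$

Since $Z_i$ is a function of $Y(x_i^n)$, we have $\gamma(x_i^n)\le H(D_i\mid Z_i)$. The left side of (4) is thus at most $\sum_it_i+O(1)$, where

$$t_i=p\,\mathbb E\ell(Z_{i+1})-I(D_i;Z_i).$$

**Step 3: apply the test.** For $i\le n-R$, take $a=x_i$, $w=x_{i+1}^{i+R}$ and $z=Z_{i+R+1}$. Then $Z_{i+1}=\langle w,z\rangle$, and $z$ is independent of $D_i^{i+R}$. Put $V_i=\mathbb Ev(x_i^{i+R-1},Z_{i+R})$. Averaging (W) over $z$ gives

$$\mathbb E\rho(w,a,z)\le u+V_{i+1}-V_i.$$

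For the posterior cost, Gibbs' inequality applied to $H(D_i\mid Z_i)$ gives $t_i\le\mathbb E\rho$.

For the shared-tail cost, let $\nu$ be the law of $Z_{i+1}$, and let $H_\ast$ be the entropy of its last symbol given the others. Then $\Psi(\nu)=\mathbb E\ell(Z_{i+1})-H_\ast$. The map $B_a$ discards exactly that last symbol, so $H(Z_i\mid D_i)=H(Z_{i+1})-pH_\ast$. Hence

$$t_i=p\,\Psi(\nu)+H(Z_{i+1})-H(Z_i).$$

The function $\Psi$ is homogeneous and, by log-sum, convex. It is therefore subadditive. We have $\nu=\mathbb EM_{w,z}+M'$, where $M'\ge0$ has mass $\theta$, so that $\Psi(M')\le\theta\max\ell$. Consequently

$$t_i\le\mathbb E\rho+H(Z_{i+1})-H(Z_i).$$

In both cases the differences telescope, and the last $R$ terms $t_i$ are bounded. This proves (4). ∎

## 5. A run-based converse from greedy parsing

### 5.1 Proof plan: read the survivor counts from the trace

Let $x$ have runs of lengths $r_1,\dots,r_N$, and let $K_i$ bits of run $i$ survive. Call run $i$ *obscured* if $i<N$, $K_i<r_i$ and $K_{i+1}=0$. Only obscured runs need side information.

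**Lemma 5.1 (greedy parsing).** *Suppose that $K_i$ is disclosed for a known set of runs containing every obscured run. Then $x$ and its trace determine all the $K_i$.*

*Proof.* Suppose $K_1,\dots,K_{i-1}$ are known, and remove that many symbols from the front of the trace. Let $j$ count the leading symbols of the remainder that equal the bit of run $i$. Then $j\ge K_i$, with equality if $i=N$ or $K_{i+1}>0$. Thus $K_i=\min(j,r_i)$ unless run $i$ is obscured. ∎

### 5.2 The test

Consider a run with a bit on each side. Its *record* is its own deletion pattern if the run and these two bits together suffer at least two deletions. Otherwise its record is the zero pattern. For the records $E,E',E''$ of three consecutive such runs, of lengths $s,t,r$, put

$$\eta(s,t,r)=H(E''\mid E,E').$$

Choose a distribution $(R_k)_{k\ge1}$ of the form

$$-\log R_k=A+\kappa k+\Delta_k,\qquad A\ge0,\quad\Delta_k\le0.$$

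Set $\Delta_0=0$ and $G_r=Ad^r-\mathbb E\Delta_{\mathrm{Bin}(r,p)}\ge0$. Define

$$f(s,t,r)=\eta(s,t,r)+rdp^{r+1}\log r+A(1-d^r)-p^2G_r-p\bigl[(d-d^t)G_r+(d-d^r)G_t\bigr].$$

> **Test (R).** For some $0<\omega<1$, some real $\beta$, and a positive function $v$ with $v$ and $1/v$ bounded,
> $$\sum_{r\ge1}2^{[(1-\omega)f(s,t,r)-\beta r]/\omega}\,v(t,r)\le v(s,t)\qquad(s,t\ge1),$$
> and $(1-\omega)(p\kappa-h(d))+\beta\le u$.

The rows checked in [P] use a larger $f$, so they imply (R). They replace $\eta$ by $H(E'')$ minus lower bounds on $I(E';E'')$ and $I(E;E''\mid E')$, obtained by data processing. They may also omit these two corrections or the last bracket. Appendix A explains why finitely many rows suffice.

### 5.3 The test bounds capacity

**Theorem 5.2.** *Test (R) implies $C(d)\le u$.*

*Proof.* Add the prefix $0101$ and the suffix $1010$ to the input. This lowers mutual information by at most eight bits, since the eight new deletion indicators let the receiver recover the original trace. We may therefore assume that the first three and last three runs have length one. Put

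$$F(x)=\sum_{i=4}^{N-1}f(r_{i-2},r_{i-1},r_i).$$

**Step 1: bound the mask entropy.** Disclose $D_1$, $D_n$ and the records of all interior runs. An obscured interior run contains a deletion and is followed by a deleted bit, so its record is nonzero. A nonzero record gives the count of its run. By Lemma 5.1, all counts are now known.

It remains to locate the deletion in each run that lost one bit but has zero record. For length $r$, this event has probability $rdp^{r+1}$ and costs at most $\log r$ bits. Applying the chain rule to the records gives

$$H(D\mid Y(x))\le\sum_{i=4}^{N-1}\bigl[\eta(r_{i-2},r_{i-1},r_i)+r_idp^{r_i+1}\log r_i\bigr]+O(1).$$

**Step 2: bound the output entropy.** Let $\Lambda(y)$ be the sum of $-\log R_k$ over the run lengths $k$ of $y$. Lists with a fixed sum form a prefix-free set, so $\sum_{|y|=j}2^{-\Lambda(y)}\le2$. Hence $H(Y)\le\mathbb E\Lambda(Y)+O(\log n)$.

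First charge $A$ to every input run with a survivor. Now suppose that both neighbors of run $i$ have survivors. If $K_i=0$, the neighbors merge, which saves $A$. If $K_i>0$, run $i$ gives an output run of length exactly $K_i$, which contributes $\Delta_{K_i}$. All other $\Delta$ terms are nonpositive. Therefore

$$\mathbb E\Lambda(Y(x))\le\kappa pn+\sum_{i=1}^NA(1-d^{r_i})-\sum_{i=2}^{N-1}(1-d^{r_{i-1}})(1-d^{r_{i+1}})G_{r_i}.$$

Use $(1-d^s)(1-d^r)\ge p^2+p(d-d^s)+p(d-d^r)$, and group the last two terms by adjacent pairs of runs. Together with Step 1 and (3), this gives

$$I(X;Y)\le n(p\kappa-h(d))+\mathbb EF(X)+O(\log n).\tag{5}$$

**Step 3: bound the input entropy.** Divide the summands in (R) by $v(s,t)$. The results are transition weights of total mass at most one. The list $(r_4,\dots,r_{N-1})$ determines $x$ and has sum $n-4$. Multiply the weights along this list; the factors $v$ telescope. Gibbs' inequality gives

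$$\omega H(X)+(1-\omega)\mathbb EF(X)\le\beta n+O(1).$$

Average $I(X;Y)\le H(X)$ and (5) with weights $\omega$ and $1-\omega$. The result is $I(X;Y)\le nu+O(\log n)$. ∎

# Part III. Lower bounds

## 6. Achievable rates from finite-state and fair inputs

### 6.1 Proof plan: truncate the input

We write $\gamma$ as a sum of nonnegative terms indexed by input prefixes. Any selection of these terms then gives a lower bound.

Let $a_x(y)$ and $b_x(y)$ count the deletion patterns that turn $x$ into $y$ and respectively delete or keep the first bit. Put $\Phi(a,b)=(a+b)h(a/(a+b))$, with $\Phi(0,0)=0$. Write $x^-$ for $x$ without its last bit, and define

$$F_j(x)=\sum_{|y|=j}\Phi(a_x(y),b_x(y)),\qquad e_j(x)=F_j(x)-F_j(x^-)-F_{j-1}(x^-).$$

We set $F_j=0$ on the empty word.

**Lemma 6.1.** *Every $e_j(x)$ is nonnegative, and*

$$\gamma(x)=\sum_{k=1}^{|x|}\sum_{j=1}^kp^jd^{k-j}e_j(x_1^k).$$

*Proof.* For $|x|=1$, everything vanishes. For longer $x$, split the patterns according to whether they delete the last bit. The two classes give $F_j(x^-)$ and $F_{j-1}(x^-)$. Since $\Phi$ is concave and homogeneous, it is superadditive, so $e_j(x)\ge0$.

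Each pattern with $j$ survivors has probability $p^jd^{|x|-j}$. Thus $\gamma(x)=\sum_jp^jd^{|x|-j}F_j(x)$. Since $d+p=1$, it follows that $\sum_jp^jd^{|x|-j}e_j(x)=\gamma(x)-\gamma(x^-)$. Sum over prefixes. ∎

### 6.2 The tests bound capacity

Let $X$ be emitted by a finite stationary Markov chain with transition matrix $T$, each state carrying one bit. Fix $0\le d_0\le d$. The states at the survivors of $d_0$-deletion form a stationary chain $(S_t)$ with matrix $(1-d_0)(I-d_0T)^{-1}T$. Let $Z_t$ be its bits, and put $b_m=H(Z_m\mid Z_1^{m-1},S_0)$.

> **Test (M).** For some $m\ge1$ and a finite set $\mathcal S$ of pairs $(x,j)$,
> $$l\le p\,b_m-h(d)+\sum_{(x,j)\in\mathcal S}\Pr\{X_1^{|x|}=x\}\,p^jd^{|x|-j}e_j(x).$$
>
> **Test (F).**
> $$l\le p-h(d)+\sum_{r\ge1}2^{-r-1}\,\mathbb E\log\binom r{\mathrm{Bin}(r,p)}.$$

**Theorem 6.2.** *Each of (M) and (F) implies $C(d)\ge l$.*

*Proof.* In each case we bound the two positive terms of (3) from below.

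**Finite-state input.** By Lemma 6.1 and stationarity, $\mathbb E\gamma(X_i^n)$ is at least the sum in (M) for all but $O(1)$ indices $i$.

Obtain the $d$-survivors $V_t=Z_{\tau_t}$ by thinning $Z$ independently. For $t>m$, conditioning and the Markov property give

$$H(V_t\mid V_1^{t-1})\ge H\bigl(Z_{\tau_t}\mid\tau_1^t,\ Z_1^{\tau_t-1},\ S_{\tau_t-m}\bigr)=b_m.$$

The trace $Y$ is a prefix of $V$ with binomial length. For $k=\lfloor pn\rfloor$, describing the missing symbols gives

$$(k-m)b_m\le H(V_1^k)\le H(Y)+\mathbb E(k-|Y|)_+\le H(Y)+\sqrt n.$$

**Fair input.** Given its length, the trace is uniform, so $H(Y)\ge pn$. Given the input and its run counts $K_i$, the trace is determined and the mask is uniform on $\prod_i\binom{r_i}{K_i}$ patterns. Thus

$$H(D\mid X,Y)\ge\mathbb E\sum_i\log\binom{r_i}{K_i}.$$

The expected number of runs of length $r$ is at least $(n-r-1)2^{-r-1}$.

In both cases, divide (3) by $n$ and use (1). ∎

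## 7. Achievable rates from independent run lengths

### 7.1 Proof plan: fix the number of runs

We send exactly $n$ runs and leave the random input length to Lemma 3.1. This treats the deletion and Poisson bounds together.

Let $r_1,r_2,\dots$ be independent with a finitely supported law $P$. The runs carry the bits $0,1,0,\dots$. Given the lengths, run $i$ independently emits $K_i$ copies of its bit. The law of $K_i$ is $\mathrm{Bin}(r_i,p)$ in the *deletion case* and $\mathrm{Poisson}(\lambda r_i)$, with $\lambda>0$, in the *Poisson case*. Put

$$q=\Pr\{K_1=0\},\qquad\mu=\mathbb EK_1.$$

Before run 1, place an independent fictitious output bit that equals $1$ with probability $1/(1+q)$. Call a run *open* if the last output bit before it differs from its own bit, and *closed* otherwise. Run $i+1$ is closed exactly when run $i$ is open and $K_i=0$. By induction, every run is open with probability $1/(1+q)$.

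A *start* is an open run with $K_i>0$. Every run is a start with probability

$$\varrho=\frac{1-q}{1+q}.$$

A *group* extends from one start up to, but not including, the next. Let $T$ be its list of run lengths and $J$ the number of bits it emits. The status of run $i$ depends only on the past. Hence, given that $i$ is a start, the law of $(T,J)$ does not depend on $i$.

### 7.2 The test

Cut the runs into blocks by one of two rules. Let $\alpha_\sigma$ be the frequency, per run, of block beginnings with status $\sigma$.

- If we cut after every $k$ runs, then $\alpha_{\rm open}=\frac1{k(1+q)}$ and $\alpha_{\rm closed}=\frac q{k(1+q)}$.
- If we cut after every run with length in a set $\mathcal A$, then $\alpha_{\rm closed}=\frac{\Pr\{r_1\in\mathcal A,\,K_1=0\}}{1+q}$ and $\alpha_{\rm open}=P(\mathcal A)-\alpha_{\rm closed}$.

Consider a block with lengths $\mathbf r$ whose first run has status $\sigma$. Let $\xi(\mathbf r,\sigma)$ be the entropy of its set of starts, given the word it emits. Write $P(\mathbf r)=\prod_iP(r_i)$.

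> **Test (G).** For a finite set $\mathcal B$ of possible blocks,
> $$c\mu\le H(P)-\varrho\,H(T\mid J)+\sum_\sigma\alpha_\sigma\sum_{\mathbf r\in\mathcal B}P(\mathbf r)\,\xi(\mathbf r,\sigma).$$

In [P], the ordinary renewal bounds use the first rule with $k=3$ or $4$. The coefficient $c_\star$ uses the second rule with $\lambda=19/100$.

### 7.3 The test bounds capacity

**Theorem 7.1.** *Test (G) implies $C(d)\ge c(1-d)$. This holds at the given $d$ in the deletion case, and at every $d$ in the Poisson case.*

*Proof.* Let $X=(r_1,\dots,r_n)$, let $Y$ be the word these runs emit, and let $S$ be their set of starts. By the chain rule,

$$I(X;Y)=nH(P)-H(X,S\mid Y)+H(S\mid X,Y).\tag{6}$$

**Step 1: describe the groups.** Let $(T_1,J_1),\dots,(T_s,J_s)$ be the groups beginning in $S$. The last may extend beyond run $n$. Let $W$ consist of $s$, $J_s$, and the lengths of the runs before the first start, with $J_0=0$.

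The number of those initial runs has a geometric tail. Also $s\le n$ and $\mathbb EJ_s\le n\,\mathbb EJ$. By (2), $H(W)=O(\log n)$.

The last $s$ runs of $Y$ come from these groups, so $(Y,W)$ determines $J_1,\dots,J_s$. Moreover, $W$ and $T_1,\dots,T_s$ determine $(X,S)$. Gibbs' inequality gives

$$H(X,S\mid Y)\le H(W)+\mathbb E\sum_{t=1}^s-\log\Pr\{T=T_t\mid J=J_t\}=O(\log n)+n\varrho\,H(T\mid J).$$

The equality follows by summing over the $n$ possible starts.

**Step 2: separate the blocks.** The cuts are determined by $X$. Reveal the fictitious bit and the word emitted by each block. These determine $Y$ and the initial status of every block.

Given $X$ and the revealed data, the count vectors of different blocks are independent. The starts in a block are a function of its counts and its initial status. Hence $H(S\mid X,Y)$ is at least the expected sum of $\xi$ over complete blocks.

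The lengths from run $i$ onward are independent of the event that a block begins at $i$ with status $\sigma$. The expected number of complete blocks of kind $(\mathbf r,\sigma)$ is therefore $n\alpha_\sigma P(\mathbf r)+O(1)$. Now (6) and (G) give

$$I(X;Y)\ge nc\mu-O(\log n).$$

**Step 3: transmit the runs.** In the deletion case, let $V_n$ be the word with run lengths $X$. In the Poisson case, form $V_n$ by writing the bit of run $i$ a $\mathrm{Poisson}(\lambda r_i/p)$ number of times. In both cases $\mathbb E|V_n|=n\mu/p$, and $(X,Y(V_n))$ has the law of $(X,Y)$. Data processing and Lemma 3.1 give

$$I(X;Y)\le n\mu\,C(d)/p+o(n).$$

Comparing this with Step 2 proves the theorem. ∎

# Part IV. Uniform approximation

## 8. From the anchors to every deletion probability

*Proof of Theorem 2.1.* Apply Theorems 4.1, 5.2, 6.2 and 7.1 to part (a) of the premise. Every upper anchor satisfies $C(a)\le u$, every lower anchor satisfies $C(b)\ge l$, and $C(d)\ge c_\star(1-d)$ for all $d$.

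Let $d<1$ lie in cell $i$. Part (b) and Corollary 3.2 give

$$B_i\le\frac{C(d)}{1-d}\le A_i.$$

The width of this enclosure of $C(d)$ is

$$(1-d)(A_i-B_i)\le(1-x_i)(A_i-B_i)\le2\varepsilon_\star.$$

Intersecting two valid enclosures preserves both properties, and the values at $0$ and $1$ are exact. The midpoint error is at most half the width. Part (b) identifies the widest cell. ∎

## 9. Consequences and limitations

As in [P], every rate below $L(d)$ is achievable, and $L(d)$ is within $0.019$ of capacity.

Greedy parsing also gives a bound that needs no certificate. It is not used in Theorem 2.1, and Appendix B proves it.

**Proposition 9.1.** *For $0<d\le1/40$,*

$$1-h(d)+0.288\,d-5d^2\;\le\;C(d)\;\le\;1-h(d)+0.4\,d+h(d^2).$$

This enclosure has width below $0.0135<2\varepsilon_\star$. At $d=0.01$ it gives $C(d)<0.9247$, whereas $U(0.01)>0.9285$. The table of [P] selects run-length and fair-input anchors only below $3/128<1/40$. Replacing the table by Proposition 9.1 on $(0,1/40]$ therefore keeps the tolerance $\varepsilon_\star$ and removes all those anchors, together with test (R).

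On the remaining range we have not reduced the computation, whose inputs occupy about 99 GB. We matched our tests to the formulas printed in [P], not to its programs. Theorem 2.1 depends on the correctness of that computation exactly as the original theorem does.

# Supplementary derivations

## A. Finite forms of the tests

Test (W) is already finite, and the nonnegative series in (F) may be truncated. This appendix justifies the forms in which [P] evaluates the other tests.

**Test (M).** Put $f_j(k)=\mathbb EF_j(X_1^k)$. In the sum over all pairs with $j\le j_0$ and $|x|\le k_0$, each interior $f_j(k)$ has coefficient $p^jd^{k-j}(1-d-p)=0$. The sum therefore equals

$$\sum_{k=j_0}^{k_0-1}p^{j_0+1}d^{k-j_0}f_{j_0}(k)+\sum_{j=1}^{j_0}p^jd^{k_0-j}f_j(k_0).$$

**Test (R).** Lengths above a cutoff are identified, the corrections involving them are omitted, and $v(t,r)=1$ when $r$ exceeds the cutoff. This leaves finitely many rows.

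For $d\le1/2$, the law of a record arises from that of the deletion pattern by moving mass onto the most likely pattern. Hence $H(E'')\le rh(d)$, and

$$f(s,t,r)\le rh(d)+rdp^{r+1}\log r+A+p^2\,\mathbb E\Delta_{\mathrm{Bin}(r,p)}.$$

The function $p^r\log r$ is log-concave, so it decreases beyond any point where its derivative is negative. The last term of the display is nonpositive. When $R_k\ge d^2/(k(k+1))$, one also has

$$\Delta_k\le-\kappa k+\max(0,-2\log d-A)+2\log(r+1)\qquad(0\le k\le r).$$

Replacing $\log(r+1)$ by a tangent line gives an affine majorant of $f$ for large $r$. The tail of each row is then bounded by a geometric series, whose ratio is checked to be below one.

**Test (G).** Let $\phi_r$ be the count law for length $r$. A group consists of its start, followed by $I$ pairs, each comprising a vanished run and an unrestricted run. Here $\Pr\{I=i\}=(1-q)q^i$. Given $I$, the lengths are independent, with laws proportional to $P(r)(1-\phi_r(0))$, $P(r)\phi_r(0)$ and $P(r)$, respectively. This gives $H(T)$ in closed form.

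If the start has length $z$ and the unrestricted runs have total length $r$, then

$$\Pr\{J=k\mid T\}=\frac{\phi_{z+r}(k)-\phi_z(0)\phi_r(k)}{1-\phi_z(0)}.\tag{7}$$

If $K_1$ has generating function $g$, then $J$ has generating function $(g-q)/(1-qg)$.

In $H(T\mid J)=H(T)+H(J\mid T)-H(J)$, the series for $H(J)$ may be truncated. The series for $H(J\mid T)$ needs two remainder bounds.

- Groups with $I>t$ have mass $q^{t+1}$. Their entropy is at most $\log(r_{\max}(I+1))$ in the deletion case, where $r_{\max}$ is the largest length allowed by $P$. It is bounded by (2) in the Poisson case. Both bounds are concave, so Jensen's inequality applies.
- For Poisson counts and $\vartheta>1$, (7) is at most $e^{\lambda(z+r)(\vartheta-1)}\vartheta^{-k}/(1-e^{-\lambda z})$. Since $-x\log x$ increases on $[0,1/e]$, this bounds the entropy of large counts by an explicit series.

For $\xi$, the joint probability of a start set and an emitted word is a product. Each group, cut off at the end of the block, contributes the numerator of (7) times the probability that its opposite-bit runs vanish. The runs before the first start contribute $\phi_r(k)\phi_{r'}(0)$, where $r$ and $r'$ are the total lengths agreeing and disagreeing with the preceding output bit. Each emitted word adds $\sum_im_i\log(\sum_jm_j/m_i)$ to $\xi$, where $m_i$ are the masses of its start sets. This expression increases in every mass, so masses may be omitted or rounded down.

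## B. A closed-form enclosure near zero

*Proof of Proposition 9.1.* For the lower bound, keep the one-deletion terms in (F) and use $p^{r-1}\ge1-(r-1)d$. The first twenty terms show that $\sum_rr2^{-r-1}\log r>1.288$. Jensen's inequality gives $\sum_rr(r-1)2^{-r-1}\log r\le2\log5<5$. Apply Theorem 6.2.

For the upper bound, put $\delta=d/p\le1/39$ and

$$\psi(k)=\delta\log\min(k,1/d)+\mathbf 1\{k+1>1/d\}\log(1/p)\qquad(k\ge1).$$

This function is nondecreasing, with $\psi(k)\le h(d)/p<1/5$ and $\psi(k)\le\delta\log(ek)$.

**Step 1: bound the mask entropy.** Mark a bit of $x$ if it is deleted and the next run vanishes. Each bit is marked with probability at most $d^2$. The marks identify the obscured runs and their counts, so Lemma 5.1 gives

$$H(D\mid Y(x))\le nh(d^2)+\sum_i\mathbb E\log\binom{r_i}{K_i}.$$

For $K\sim\mathrm{Bin}(r,p)$, bound $\binom rK$ by $(K+1)^{r-K}$ when $K+1\le1/d$, and by $d^{-(r-K)}p^{-K}$ otherwise. The identity $\mathbb E[(r-K)g(K+1)]=\delta\,\mathbb E[Kg(K)]$, valid for any $g$, then gives

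$$\mathbb E\log\binom rK\le\mathbb E[K\psi(K)].$$

Output runs are unions of the surviving parts of input runs. Since $\psi$ is nondecreasing, $\sum_iK_i\psi(K_i)\le\Sigma(Y)$, where $\Sigma(Y)$ is the sum of $k\psi(k)$ over output run lengths $k$.

**Step 2: cancel this term against the output entropy.** Put $s_k=k(\psi(k)/\delta-7/5)$ and $R_k=2^{-k+\delta s_k}$. If $\sum_kR_k\le1$, then Gibbs' inequality gives

$$H(Y)\le pn(1+7\delta/5)-\mathbb E\Sigma(Y)+O(\log n).$$

Substituting this and Step 1 into (3) proves the upper bound.

**Step 3: check the normalization.** Since $2^t-1\le t2^t\ln2$ for all real $t$,

$$\sum_kR_k-1\le\delta\ln2\sum_k2^{-k}s_k2^{\delta s_k}.$$

For $k\le39$ we have $s_k=k(\log k-7/5)$, and each summand increases with $\delta$. At $\delta=1/39$, the terms $k=1,2$ total less than $-0.87$, and the terms $3\le k\le39$ total less than $0.78$. The remaining terms total at most $\sum_{k\ge40}k^22^{-4k/5}<0.001$. The sum is therefore negative. ∎

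The shape of this enclosure agrees with the expansion of [KM], whose remainder is not explicit. For earlier converses proved without computation, see [C].
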